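# Exact on-site velocities and nonlinear kinetic statistics in the GJF thermostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grønbech-Jensen and Farago showed that, among three-point velocities for their GJF thermostat, two-point formulas can measure the correct kinetic temperature of a linear system and on-site formulas cannot. We classify all linear velocities, with finite or infinite stencils, and then remove the restriction to linear forces. There are three conclusions. 1) An exact on-site velocity *does* exist. It has explicit, exponentially decaying weights and the correct drift, and together with the position it has the exact Boltzmann–Maxwell distribution for every harmonic system and stable time step. 2) Such a velocity must look infinitely far ahead, since otherwise it carries no information about the instantaneous state. 3) For nonlinear forces, the kinetic temperature of the new velocity and of the two-point velocities always exceeds the bath temperature. For smooth periodic potentials the excess is of exactly fourth order in the time step, and a correction built from forces already computed reduces the error to sixth order.

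## I. Introduction

Molecular Dynamics studies of the canonical ensemble commonly combine the Verlet algorithm with a stochastic thermostat [1,2]. Each coordinate $r$ then follows the Langevin equation

$$m\dot v+\alpha\dot r=f+\beta,\qquad \langle\beta(t)\beta(t')\rangle=2\alpha k_BT\,\delta(t-t'),\tag{1}$$

with mass $m$, velocity $v=\dot r$, force $f$, friction $\alpha>0$, and centered Gaussian noise $\beta$. A discrete trajectory does not single out a velocity, so a method can sample positions correctly and still report the wrong kinetic temperature. This happens for the GJF thermostat [3] and the closely related BAOAB splitting [4].

Half-step velocities with the correct temperature for linear forces were found in Refs. [5,6]. Grønbech-Jensen and Farago [7] placed them in a one-parameter family and proved that no acceptable three-point on-site velocity shares this property. Their analysis was extended to the full GJ set of methods in Ref. [8], and a half-step velocity that also has the correct drift was given in Ref. [9]. The most complete study known to us [10] seeks three properties at once: correct drift, correct temperature, and correct correlation with the position. It finds that, in general, only half-step velocities have the correct temperature.

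These analyses use short stencils and linear forces. For nonlinear forces, the velocities have been tested numerically [5,7,8,10], and the general theory of splitting methods gives a second-order error [11]. The purpose of this paper is to remove both restrictions. We construct an on-site velocity with all three properties, show that its main drawback is unavoidable, and determine the sign, order, and leading coefficient of the temperature error for nonlinear forces.

## II. Discrete-Time Langevin Dynamics

Unless they are displayed, we set $m=k_BT=1$. We write $h=dt$ and $\epsilon=h/2$. The GJF method [3] is

$$\begin{aligned}r^{n+1}&=r^n+bh\left[v^n+\epsilon f^n+\tfrac12\beta^{n+1}\right],\\ v^{n+1}&=av^n+\epsilon(af^n+f^{n+1})+b\beta^{n+1},\end{aligned}\tag{2}$$

where $a=(1-\alpha\epsilon)/(1+\alpha\epsilon)$, $b=(1+a)/2$, and the $\beta^n$ are independent centered Gaussians of variance $2\alpha h$. The other GJ trajectories follow by rescaling $\alpha$ and $h$ [10].

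Let $s=\sqrt{1-a^2}$, so that $s^2=2\alpha hb^2$. For the half-integer $\nu=n+\frac12$, define

$$P_\nu=v^n+\epsilon f^n,\quad Q_\nu=v^{n+1}-\epsilon f^{n+1},\quad q_\nu=\frac{r^{n+1}-r^n}{h},\quad \xi_\nu=\frac{b\beta^{n+1}}{s}.\tag{3}$$

The $\xi_\nu$ are standard normal, and Eq. (2) takes the splitting form

$$Q_\nu=aP_\nu+s\xi_\nu,\qquad q_\nu=\tfrac12(P_\nu+Q_\nu),\qquad P_{\nu+1}=Q_\nu+hf^{n+1}.\tag{4}$$

Our main tool is the *outgoing noise*

$$\eta_\nu=sP_\nu-a\xi_\nu,\tag{5}$$

a discrete analog of the output field of input–output theory [12]. With $K=b/s$, so that $2K^2(1-a)=b$, we have

$$sP_\nu=\eta_\nu+a\xi_\nu,\qquad sQ_\nu=a\eta_\nu+\xi_\nu,\qquad q_\nu=K(\xi_\nu+\eta_\nu).\tag{6}$$

In this notation, the two-point family of Ref. [7], with its parameter $\gamma_1$, is

$$u_\nu=\chi P_\nu\pm\sqrt{1-\chi^2}\,\xi_\nu,\qquad \chi=b\gamma_1.\tag{7}$$

### A. GJF for linear systems, $f=-\kappa r$

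Let $\lambda=\kappa h^2$ lie in the stability range $0<\lambda<4$. The stationary state is Gaussian, with $\langle (r^n)^2\rangle=1/\kappa$, $\langle r^nv^n\rangle=0$, and $\langle (v^n)^2\rangle=1-\lambda/4$ [3,6].

Let $z$ denote a delay by one step. Applying $1-z$ to the last of Eqs. (4) and using Eq. (6) gives

$$[(1-z)(1-az)+b\lambda z]\,\eta=-[(1-z)(a-z)+b\lambda z]\,\xi .$$

Put $t=1+a-b\lambda$ and $D(z)=1-tz+az^2$. Since $|t|<1+a$, $D$ has no zero in $|z|\le1$. It follows that $\eta_\nu=B(z)\xi_\nu$, $r^n=R(z)\xi_{n-1/2}$, and $v^n=V(z)\xi_{n-1/2}$, where

$$\begin{gathered}B=-\frac{z^2D(1/z)}{D(z)}=-1+(1-a)\frac{1-z^2}{D},\\ R=\epsilon s\,\frac{1+z}{D},\qquad V=s\Big(1-\frac\lambda4\Big)\frac{1-z}{D}.\end{gathered}\tag{8}$$

The covariances of two filtered copies of $\xi$, with filters $G_1$ and $G_2$, are the Laurent coefficients of $G_1(z)G_2(1/z)$. From Eq. (8),

$$B(z)B(1/z)=1,\qquad B(z)R(1/z)=-zR(z),\qquad B(z)V(1/z)=zV(z).\tag{9}$$

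Thus $\eta$ is again white with unit variance. Moreover, $(r^n,v^n)$ is independent of the future $\xi_\nu$ ($\nu>n$) and of the past $\eta_\nu$ ($\nu<n$). Writing $1/D=\sum_{k\ge0}e_k(t)z^k$ and $e_{-1}=0$, the remaining correlations that we need are

$$\langle\xi_\nu\eta_{\nu+k}\rangle=\begin{cases}0,&k<0,\\-a,&k=0,\\(1-a)(e_k-e_{k-2}),&k\ge1,\end{cases}\tag{10}$$

$$\langle r^n\xi_{n-k-1/2}\rangle=-\langle r^n\eta_{n+k+1/2}\rangle=\epsilon s\,(e_k+e_{k-1}),\qquad k\ge0.\tag{11}$$

The spring constant enters only through the $e_k$, which decay exponentially in $k$.

### B. A general linear velocity

We consider all velocities of the form

$$w^n=\sum_\nu\left[\gamma_\nu\,q_{n+\nu}+\mu_\nu\,\beta^{n+\nu+1/2}\right]+\sigma\zeta^n .\tag{12}$$

The sum is over all half-integers, and $\zeta^n$ is an optional standard normal variable independent of the trajectory. The coefficients are real and square summable. They may depend on $\alpha$ and $h$, but not on the potential. Positions enter through differences, as translation invariance requires. By Eqs. (3)–(6), terms in $v^k$ and $f^k$ are included.

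By Eq. (6), an equivalent form is

$$w^n=\sum_\nu\left(x_\nu\,\xi_{n+\nu}+y_\nu\,\eta_{n+\nu}\right)+\sigma\zeta^n,\qquad y_\nu=K\gamma_\nu,\tag{13}$$

with arbitrary square summable $x$ and $y$. We say that $w$ has the *correct temperature* if $\langle (w^n)^2\rangle=1$ for all stable $\kappa$. Following Refs. [8,10], it is *on-site* if $\langle w^nr^n\rangle=0$ for all stable $\kappa$.

Define $c_k=\sum_\nu x_\nu y_{\nu+k}$ and $g_k=x_{-k-1/2}-y_{k+1/2}$. Both tend to zero as $k\to\infty$. Equations (10) and (11) give

$$\langle (w^n)^2\rangle=\|x\|^2+\|y\|^2+\sigma^2-2ac_0+2(1-a)\Big[-c_2+\sum_{k\ge1}(c_k-c_{k+2})e_k\Big],\tag{14}$$

$$\langle w^nr^n\rangle=\epsilon s\sum_{k\ge0}(g_k+g_{k+1})e_k .\tag{15}$$

Appendix A shows that a series $\sum_k C_ke_k(t)$ with bounded coefficients vanishes on an interval only if every $C_k=0$. Hence Eq. (14) is independent of $\kappa$ only if $c_k=c_{k+2}$ for all $k\ge1$, and Eq. (15) vanishes only if $g_k=-g_{k+1}$ for all $k\ge0$. Since the sequences tend to zero, these terms must all vanish. The converse is immediate.

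**Result 1.** *The velocity (13) has the correct temperature if and only if*

$$c_k=0\quad(k\ge1),\qquad \|x\|^2+\|y\|^2-2ac_0+\sigma^2=1.\tag{16}$$

*It is on-site if and only if*

$$x_{-\nu}=y_\nu\quad(\nu>0).\tag{17}$$

### C. Finite stencils and finite look-ahead

Suppose first that $x$ and $y\ne0$ have finite support and satisfy Eq. (16). Let $\nu_0$ be the largest index with $y_{\nu_0}\ne0$. If the smallest index $\nu_1$ with $x_{\nu_1}\ne0$ were below $\nu_0$, then $c_{\nu_0-\nu_1}=x_{\nu_1}y_{\nu_0}\neq0$, which is excluded.

So $w^n$ consists of a combination of $\xi$ and $\eta$ at the single step $n+\nu_0$, together with later $\xi$, earlier $\eta$, and $\zeta^n$. The first part is a multiple of a velocity (7). By Sec. II A, the rest is independent of everything in that step.

Next allow an infinite past, but suppose that $y_\nu=0$ for all large positive $\nu$. This says that $w^n$ uses positions only a finite number of steps ahead. Assume Eqs. (16) and (17), and suppose that there is a largest positive $\nu_0$ with $y_{\nu_0}\ne0$. By Eq. (17), $x_{-\nu_0}=y_{\nu_0}$ and $x_\nu=0$ for $\nu<-\nu_0$. Then $c_{2\nu_0}=y_{\nu_0}^2\ne0$, a contradiction. Therefore $y_\nu=x_{-\nu}=0$ for all $\nu>0$, and $w^n$ contains only future $\xi$, past $\eta$, and $\zeta^n$.

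**Result 2.** *(i) Every finite-stencil velocity with the correct temperature is a multiple of a two-point velocity (7), plus Gaussian noise independent of the corresponding time step. (ii) Every on-site velocity with the correct temperature and finite look-ahead is independent of $(r^n,v^n)$. In particular, $\langle(w^n-v^n)^2\rangle=2-\lambda/4>1$.*

This extends both conclusions of Ref. [7] to all stencil widths. It holds at every fixed friction and uses no limit $\alpha h\to0$. It allows short on-site formulas with the correct temperature, such as the one reported for a special damping value in Ref. [10], but shows that they cannot follow the instantaneous velocity.

### D. An exact on-site velocity

The contradiction above needs a largest index, and this suggests a way around it. If $x_{-\nu}=y_\nu$ for all $\nu$, then $\sum_kc_kz^k$ is the square of $\sum_\nu y_\nu z^\nu$. We therefore seek a series whose *square* has no positive powers.

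For $0<\rho<1$ and $z=e^{i\theta}$ with $|\theta|<\pi$, let

$$A(z)=\sum_\nu A_\nu z^\nu=z^{-1/2}\,\frac{(1+\rho z)^{1/2}}{(1+\rho/z)^{1/2}} .\tag{18}$$

The binomial series gives

$$A_{k-1/2}=\sum_{j\ge\max(0,-k)}\binom{1/2}{j+k}\binom{-1/2}{j}\rho^{2j+k},\qquad |A_{k-1/2}|\le2\rho^{|k|}.\tag{19}$$

The bound uses $|\binom{-1/2}{j}|\le1$ and $\sum_j|\binom{1/2}{j}|=2$. We also have $|A|=1$, $A(1)=1$, and

$$A(z)^2=\frac{\rho+1/z}{1+\rho/z},$$

which has no positive powers and has constant term $\rho$.

Choose $y_\nu=x_{-\nu}=KA_\nu$. Then Eq. (17) holds, $c_k=0$ for $k\ge1$, $c_0=K^2\rho$, and $\|x\|^2=\|y\|^2=K^2$. Equation (16) reduces to

$$\sigma^2=1-2K^2(1-a\rho)=1-b-\frac{ab(1-\rho)}{1-a}.\tag{20}$$

We call $\rho$ *admissible* if this is nonnegative, as it is for all $\rho$ close enough to 1. In physical units, the velocity is

$$\boxed{\,w^n=\sum_\nu\left[A_\nu\frac{r^{n+\nu+\frac12}-r^{n+\nu-\frac12}}{dt}+\frac{A_{-\nu}-A_\nu}{2\alpha\,dt}\,\beta^{n+\nu+\frac12}\right]+\sigma\sqrt{\frac{k_BT}{m}}\;\zeta^n .}\tag{21}$$

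For a constant force, $\langle q_\nu\rangle=f/\alpha$, and $A(1)=1$ gives the correct drift.

It remains to check that $w^n$ follows the actual velocity. Here we allow any force for which the stationary $\langle v^2\rangle$ and $\langle f^2\rangle$ stay bounded as $h\to0$ at fixed $\alpha$. The explicit noise in Eq. (21) has variance

$$2K^2(1-\rho)+\sigma^2=1-b\rho .$$

This is $O(h)$, because admissibility forces $1-\rho=O(h^2)$.

For the position terms, $z^{1/2}A(z)=\exp[i\arg(1+\rho z)]$ has a phase of at most $|\theta|/2$ in magnitude. Hence $|z^{1/2}A-1|\le|z-1|$. Integrating the square of this inequality against the spectral measure of $q$ gives

$$\Big\langle\Big(\sum_\nu A_\nu q_{n+\nu}-q_{n-1/2}\Big)^2\Big\rangle\le\big\langle(q_{n+1/2}-q_{n-1/2})^2\big\rangle .$$

By Eqs. (3) and (4), both $q_{n\pm1/2}$ differ from $v^n$ by $O(h)$ in mean square.

Finally, Eq. (21) commutes with an orthogonal change to normal modes, and uncorrelated jointly Gaussian variables are independent.

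**Result 3.** *For every admissible $\rho$, every harmonic system, and every stable time step, the pair $(r^n,w^n)$ has exactly the Boltzmann–Maxwell distribution. For a constant force, $\langle w^n\rangle=f/\alpha$. For general forces with the bounded moments above, $\langle(w^n-v^n)^2\rangle=O(dt)$, as for the half-step velocity of Ref. [5].*

This does not contradict Ref. [7], where an on-site velocity must reduce to the three-point central difference without friction. Equation (21) reduces instead to Case F below.

### E. Special cases

We continue the lettering of Ref. [7].

**Case E: $\rho=1-(1-b)^2$.** This is admissible for every friction and time step, with $\sigma^2=(1-b)(1-ab/2)$. If $\alpha\,dt<m$, one may instead take $\rho=(3a-1)/[a(1+a)]$. Then $\sigma=0$, and no additional random numbers are needed. For either choice, dropping the terms $|\nu|>N$ in Eq. (13) preserves Eq. (17) exactly. It changes $w^n$ by $O(\rho^N)$ in root mean square, uniformly in $\kappa$.

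**Case F: $\rho=1$.** Here $A=1$, so $A_\nu=\sin(\pi\nu)/(\pi\nu)$ and $\sigma^2=1-b$. The $\beta$ terms cancel, leaving the band-limited interpolation of the increments $q_\nu$ plus independent noise. Equations (16) and (17) still hold, but the weights decay only as $1/|\nu|$.

**Case G: a one-step recursion.** If the on-site condition is relaxed slightly, a first-order all-pass delay filter [13] suffices:

$$\hat w^n=\tau\,(q_{n+1/2}-\hat w^{n-1})+q_{n-1/2},\qquad w^n=\hat w^n+\sqrt{1-b}\,\zeta^n .\tag{22}$$

We take $\tau=2/(3+\sqrt{5+4a})$, which solves $(1-\tau)^2=\tau(1+a\tau)$. The filter $(\tau+z)/(1+\tau z)$ has modulus one on the unit circle and equals one at $z=1$. Thus $x=y$ and $c_k=K^2\delta_{k0}$, and both temperature and drift are exact. Equation (11) gives

$$\langle w^nr^n\rangle=b\epsilon\left[\frac{(1-\tau^2)(1-\tau)}{D(-\tau)}-\tau\right]=\frac{b^2\tau^2\kappa h^3}{2D(-\tau)} .\tag{23}$$

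The on-site defect is therefore of third order, whereas $\langle q_{n+1/2}\,r^n\rangle=-bh/2$.

## III. Nonlinear Systems

Now let $r$ have $d$ components of equal mass, in $\mathbb R^d$ or in a periodic box, and let $f$ be continuous. We consider any stationary state with finite second moments, and write $w$ for the velocity (21) with $\rho<1$, or for Case G.

Define the midpoint $\bar r_\nu=r^n+\epsilon P_\nu=r^{n+1}-\epsilon Q_\nu$. A time step consists of the thermostat step $(\bar r_\nu,P_\nu)\to(\bar r_\nu,Q_\nu)$, followed by the position-Verlet map

$$\Phi:(\bar r_\nu,Q_\nu)\to(\bar r_{\nu+1},P_{\nu+1}).$$

The map $\Phi$ is a composition of three shears, so it preserves volume.

All temperature errors reduce to the single number $E=\langle|P_\nu|^2\rangle-d$. Indeed, the autocorrelation of the weights $y$ is $K^2\delta_{k0}$. The $\eta$ part of Eq. (13) therefore has mean square $K^2\langle|\eta|^2\rangle=K^2(d+s^2E)$, whatever the correlations of $\eta$. The first two lines of Eq. (10) hold for any force, and the correlations with $k\ge1$ are multiplied by $c_k=0$. Together with Eq. (7), this gives

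$$\langle|w|^2\rangle-d=b^2E,\qquad \langle|u|^2\rangle-d=\chi^2E .\tag{24}$$

### A. Arbitrary time steps

Sivak, Chodera, and Crooks [14] viewed a Langevin integrator as a driven system that releases heat to the bath. The sign of $E$ is the second law in that picture, and we now make it quantitative.

Assume that $(\bar r,Q)$ has a density with finite entropy. This is automatic if $f$ is Lipschitz with constant below $4/h^2$. In that case the map

$$Q_\nu\mapsto\bar r_{\nu+1}=\bar r_\nu+2\epsilon Q_\nu+2\epsilon^2f(\bar r_\nu+\epsilon Q_\nu)$$

is bi-Lipschitz. Two successive Gaussian noises then give $(\bar r_{\nu+1},Q_{\nu+1})$ a bounded density, also after periodic wrapping.

For a velocity $X$, let $I(X)\ge0$ be the relative entropy of the law of $(\bar r,X)$ with respect to the product of the law of $\bar r$ and the Maxwell distribution. Stationarity and volume preservation imply that $(\bar r,P)$ and $(\bar r,Q)$ have equal entropies. Hence

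$$I(P)-I(Q)=\tfrac12\langle|P|^2-|Q|^2\rangle=\tfrac12s^2E .\tag{25}$$

We use a standard consequence of the Gaussian logarithmic Sobolev inequality [15]. If $\xi$ is an independent standard normal vector and $|c|\le1$, the relative entropy of $cX+\sqrt{1-c^2}\,\xi$ with respect to the standard normal law is at most $c^2$ times that of $X$.

Applied conditionally on $\bar r$, this gives $I(Q)\le a^2I(P)$ and $I(u)\le\chi^2I(P)$. Equation (25) then yields $I(P)\le E/2$, and so

$$0\le I(u)\le\tfrac12\left(\langle|u|^2\rangle-d\right).\tag{26}$$

Suppose that $E=0$. Then $P$ and $Q$ are each standard normal and independent of $\bar r$. The position

$$r=\bar r_\nu+\epsilon Q_\nu=\bar r_{\nu+1}-\epsilon P_{\nu+1}$$

has a smooth positive density $\varrho$, since its law is a Gaussian convolution. Completing the square gives, for any vector $k$,

$$\langle e^{k\cdot Q_\nu}\mid r\rangle=e^{|k|^2/2}\frac{\varrho(r-\epsilon k)}{\varrho(r)},\qquad \langle e^{k\cdot P_{\nu+1}}\mid r\rangle=e^{|k|^2/2}\frac{\varrho(r+\epsilon k)}{\varrho(r)}.$$

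Since $P_{\nu+1}=Q_\nu+2\epsilon f(r)$, we obtain

$$\ln\varrho(r+\epsilon k)-\ln\varrho(r-\epsilon k)=2\epsilon\,k\cdot f(r).\tag{27}$$

The terms of first order in $k$ give $f=\nabla\ln\varrho$. Those of third order show that all third derivatives of $\ln\varrho$ vanish. Thus $f$ is harmonic, which in a periodic box means $f=0$. Conversely, these forces have $E=0$.

**Result 4.** *In any stationary state with finite second moments and finite entropy, the kinetic temperatures of $w$ and of every two-point velocity with $\chi\ne0$ are at least $T$. Equality holds if and only if the force is harmonic. The excess kinetic energy of $u$, in units of $k_BT$, bounds its relative entropy $I(u)$.*

### B. Small time steps

Let $f=-\nabla U$, with $U$ smooth, periodic, and not constant, and keep $\alpha$ fixed. Write $\langle\cdot\rangle_0$ for the exact canonical average over position and velocity $p$. Let $L=L_H+\alpha L_O$ be the generator of Eq. (1), where

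$$L_H=p\cdot\nabla_r-\nabla U\cdot\nabla_p,\qquad L_O=\Delta_p-p\cdot\nabla_p .$$

Define $M=U''[p,p]-\Delta U$, and let $G$ solve $LG=L_HM$. Appendix B proves

$$\begin{aligned}\langle|w|^2\rangle-d&=\frac{h^2}{12}\big\langle|f^n|^2-\Delta U(r^n)\big\rangle+O(h^6)\\&=\frac{h^4}{576}\big\langle|\nabla_pG|^2\big\rangle_0+O(h^5),\end{aligned}\tag{28}$$

and shows that the last coefficient is strictly positive. For a two-point velocity, the error is multiplied by $\gamma_1^2$, by Eq. (24).

The average in the first line is the defect in the configurational temperature relation $\langle|f|^2\rangle=k_BT\langle\Delta U\rangle$. It can be measured without second derivatives. The position $r^{n+1}$ contains the term $b\epsilon\beta^{n+1}$, so Gaussian integration by parts gives

$$\langle\beta^{n+1}\cdot(f^{n+1}-f^n)\rangle=-\alpha bh^2\langle\Delta U\rangle .$$

We therefore define, in physical units,

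$$E_k^{\rm corr}=\frac m2|w^n|^2-\frac{dt^2}{24m}|f^n|^2-\frac{\beta^{n+1}\cdot(f^{n+1}-f^n)}{24\,\alpha b}.\tag{29}$$

For harmonic systems, the two correction terms cancel on average.

**Result 5.** *For every nonconstant smooth periodic potential, the kinetic temperature of $w$ has an error of exactly fourth order, given by Eq. (28). The corrected kinetic energy satisfies $\langle E_k^{\rm corr}\rangle=\frac d2k_BT+O(dt^6)$. It is exact for harmonic systems and needs no additional force evaluation.*

By Eq. (24), $w$ in Eq. (29) may be replaced by Case C of Ref. [7], which has $\gamma_1=1$.

## IV. Discussion

The obstacle to an exact on-site velocity is finite look-ahead. With that restriction, no useful linear definition exists at any stencil width. Without it, Eq. (21) has the correct drift, the correct temperature, and no correlation with the position, which are the three properties sought in Ref. [10]. The price is that it must be evaluated after the trajectory has been generated. At weak damping, the decay length of its weights is of order $(m/\alpha\,dt)^2$ steps. Case G is an inexpensive alternative during a run.

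For nonlinear forces, Results 4 and 5 give a basis for the small kinetic errors observed in Ref. [7]. They also call for caution: by Eq. (28), the kinetic temperature error is two orders smaller than the configurational one, so it is a weak test of the sampling.

Corrections to Verlet temperatures based on modified Hamiltonians were developed in Refs. [16,17], and a quartic free-energy deviation was observed numerically for another splitting in Ref. [14]. The bound (26), its equality case, and Eqs. (28) and (29) appear to be new.

Results 1 and 2 concern linear, time-invariant definitions. Result 5 concerns the total kinetic energy, with remainders that depend on $U$, $d$, and $\alpha$, and it does not cover singular potentials. All results here are analytical, and no simulations were performed.

## Appendix A: Independence of the functions $e_k(t)$

Let $\mu_1,\mu_2$ be the roots of $\mu^2-t\mu+a$, both of modulus less than one. When they are distinct,

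$$e_k=\frac{\mu_1^{k+1}-\mu_2^{k+1}}{\mu_1-\mu_2}.$$

For bounded $C_k$, the function $\Gamma(\mu)=\sum_{k\ge0}C_k\mu^{k+1}$ is analytic in the unit disk. If $\sum_kC_ke_k(t)=0$ on an interval, then $\Gamma(\mu_1)=\Gamma(a/\mu_1)$ along an arc in the annulus $|a|<|\mu|<1$. Both sides are analytic in this annulus, so they agree throughout it. The Laurent series on the left has only positive powers, and the one on the right has none. Hence all $C_k=0$.

## Appendix B: Derivation of Eq. (28)

Let $\mathcal S$ be the smooth functions of position and velocity whose derivatives all grow at most polynomially in $p$. For functions, $O(h^k)$ means bounded by $h^k$ times a polynomial in $|p|$.

Iterating Eq. (4) expresses $P_\nu$ as a standard normal vector plus a term bounded by $\max|f|/(\alpha b)$, once $h$ is small enough that $a>0$. All stationary moments are therefore bounded as $h\to0$, and remainders can be averaged.

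We use two published facts.

* If $\psi\in\mathcal S$ and $\langle\psi\rangle_0=0$, then $L\varphi=\psi$ has a solution $\varphi\in\mathcal S$ (Ref. [11], Theorem 2.2, after Talay and Kopec).
* With $H=|p|^2/2+U$, the map $\Phi$ has the modified Hamiltonian $\tilde H=H+h^2H_2+h^4H_4$, where $H_2=|\nabla U|^2/12-U''[p,p]/24$ and $H_4$ is polynomial in $p$ (Ref. [18], Chap. IX). It satisfies $\tilde H\circ\Phi-\tilde H=O(h^7)$. Also, $\varphi\circ\Phi$ differs from the exact Hamiltonian evolution of $\varphi$ by $h^3\{\varphi,H_2\}+O(h^4)$, with the convention $L_H\varphi=\{\varphi,H\}$.

We also use that the thermostat step multiplies a Hermite polynomial of degree $j$ in $p$ by $a^j$ on average.

**1. Stationary averages.** We follow the Talay–Tubaro method as used in Ref. [11]. The transition operator of $(\bar r,P)$ has the expansion

$$\mathcal T\varphi=\varphi+hL\varphi+h^2\mathcal T_2\varphi+h^3\mathcal T_3\varphi+O(h^4),$$

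where $\mathcal T_2$ and $\mathcal T_3$ map $\mathcal S$ into itself. The thermostat step and the exact flow both preserve the canonical distribution. Therefore

$$\langle\mathcal T_2\varphi\rangle_0=0,\qquad\langle\mathcal T_3\varphi\rangle_0=\langle\{\varphi,H_2\}\rangle_0=\langle H_2L_H\varphi\rangle_0 .$$

Stationarity gives $\langle L\varphi\rangle=-h\langle\mathcal T_2\varphi\rangle-h^2\langle\mathcal T_3\varphi\rangle+O(h^3)$.

Solving $L\varphi=\psi-\langle\psi\rangle_0$ shows first that $\langle\psi\rangle-\langle\psi\rangle_0=O(h)$ for every $\psi\in\mathcal S$. Applying this to $\mathcal T_2\varphi$ improves the bound, and a further substitution gives

$$\langle\psi\rangle=\langle\psi\rangle_0+O(h^2),\qquad\langle L\varphi\rangle=-h^2\langle H_2L_H\varphi\rangle_0+O(h^3).\tag{B1}$$

The first relation also holds for averages over $(r^n,v^n)$. Indeed, $\psi(r^n,v^n)=(\psi-\epsilon L_H\psi)(\bar r_\nu,P_\nu)+O(h^2)$, and $\langle L_H\psi\rangle_0=0$.

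**2. Energy balance.** By stationarity, the mean change of $\tilde H$ in the thermostat step is $O(h^7)$. Each Hermite component of $H_4$ with $j\ge1$ has zero canonical mean, so it contributes $h^4(1-a^j)\,O(h^2)=O(h^7)$. The remaining terms give

$$s^2\left[\frac E2-\frac{h^2}{24}\langle M\rangle\right]=O(h^7),$$

where $M$ is evaluated at $(\bar r,P)$. Since $s^2=2\alpha hb^2$,

$$E=\frac{h^2}{12}\langle M\rangle+O(h^6).\tag{B2}$$

**3. The leading coefficient.** Let $L\varphi=-M$, so that $L_H\varphi=-M-\alpha L_O\varphi$. We have $L_OM=-2M$, and $H_2+M/24$ depends only on position. Equation (B1) thus gives

$$\langle M\rangle=h^2\left[\tfrac1{24}\langle M^2\rangle_0-\tfrac{\alpha}{12}\langle\varphi M\rangle_0\right]+O(h^3).$$

Gaussian integration by parts yields

$$\langle|\nabla_pM|^2\rangle_0=2\langle M^2\rangle_0,\quad \langle\nabla_pM\cdot\nabla_p\varphi\rangle_0=2\langle\varphi M\rangle_0,\quad \alpha\langle|\nabla_p\varphi|^2\rangle_0=\langle\varphi M\rangle_0 .$$

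The function $G=M-2\alpha\varphi$ satisfies $LG=L_HM$, and the square bracket equals $\langle|\nabla_pG|^2\rangle_0/48$. With Eqs. (24) and (B2), this proves the second line of Eq. (28).

If the coefficient vanished, $G$ would depend only on position, and $LG$ would be linear in $p$. But $L_HM$ has the cubic part $U'''[p,p,p]$. Then $U'''=0$, which forces a periodic $U$ to be constant.

**4. The configurational relation.** For $\psi\in\mathcal S$, expand about $(r,v)=(r^n,v^n)$:

$$\psi^\pm\equiv\psi\big(r\pm\epsilon(v\pm\epsilon f),\,v\pm\epsilon f\big)=\sum_{k=0}^4(\pm\epsilon)^k\psi_k(r,v)+O(h^5).$$

Here $\psi^+$ is the value at $(\bar r_{n+1/2},P_{n+1/2})$, and $\psi^-$ is the value at $(\bar r_{n-1/2},Q_{n-1/2})$. If $\psi$ is a Hermite polynomial of degree $j$ in $p$, then $\langle\psi^-\rangle=a^j\langle\psi^+\rangle$, and $\psi_k$ has parity $(-1)^{j+k}$ in $v$. By Eq. (B1), odd functions have mean $O(h^2)$.

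For $\psi=U$, the identity $\langle U^+-U^-\rangle=0$ gives

$$\langle v\cdot\nabla U\rangle=-\epsilon^2\langle U_3\rangle+O(h^4)=O(h^4).$$

For $\psi=F\equiv p\cdot\nabla U$, we use $(1-a)/(1+a)=\alpha\epsilon$. Since $F_0=v\cdot\nabla U$ and $F_2$ is odd,

$$\langle F^+-F^-\rangle=\alpha\epsilon\langle F^++F^-\rangle=O(h^5).$$

As $F_1=U''[v,v]-|f|^2$, this reads

$$\langle U''[v,v]-|f|^2\rangle=-\epsilon^2\langle F_3\rangle_0+O(h^4).\tag{B3}$$

For $\psi=M$, averaging $M^+$ and $M^-$ gives

$$\tfrac12(1+a^2)\langle M^+\rangle=\langle U''[v,v]-\Delta U\rangle+\epsilon^2\langle M_2\rangle_0+O(h^4).\tag{B4}$$

The two Taylor coefficients are

$$\begin{aligned}F_3&=U''[f,f]+\tfrac32U'''[v,v,f]+\tfrac16U''''[v,v,v,v],\\ M_2&=U''[f,f]+3U'''[v,v,f]+\tfrac12U''''[v,v,v,v]-f\cdot\nabla\Delta U-\tfrac12(\Delta U)''[v,v].\end{aligned}$$

Averaging over $v$ and using $\langle f\cdot\nabla\Delta U\rangle_0=-\langle\Delta^2U\rangle_0$, we find

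$$\langle F_3\rangle_0=\langle M_2\rangle_0=\langle U''[f,f]-\Delta^2U\rangle_0 .$$

These terms cancel when Eq. (B3) is inserted in Eq. (B4). Finally, $(1+a^2)/2=b^2+O(h^2)$ and $\langle M^+\rangle=\langle M\rangle=O(h^2)$, so

$$b^2\langle M\rangle=\langle|f|^2-\Delta U\rangle+O(h^4).$$

With Eqs. (24) and (B2), this proves the first line of Eq. (28).
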